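\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{LBconj}{Galkin's Lower Bound Conjecture}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\bq}{\mathbf q}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[On the range of validity of Galkin's lower bound]{On the Range of Validity of Galkin's Lower Bound Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Galkin's lower bound conjecture fails in every dimension $n\geq 6$, for the toric Fano manifold $\bP_{\bP^3}(\cO^{\oplus(n-3)}\oplus\cO(2))$, and that it holds for all Fano generalized Bott manifolds of dimension at most five. For Fano generalized Bott manifolds of Picard number $k$ with at most one extremal ray of degree one, we prove a corrected lower bound of the optimal order $n/\log(k+1)$.
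\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Fano manifold, and let $\star_{\bq}$ be its small quantum product at the value $\bq$ of the quantum variables. We write $\rho(\bq)$ for the spectral radius of the operator $c_1(X)\star_{\bq}$ on $H^{\rm ev}(X,\bC)$, and put
\[
\hat c_1:=c_1(X)\star_{\mathbf 1},\qquad \rho:=\rho(\mathbf 1).
\]
The number $\rho$ is the subject of Conjecture $\cO$ of Galkin, Golyshev and Iritani \cite{GGI}. Galkin \cite{Gal} remarked that he could prove no lower bound for it, even for toric $X$, and suggested the following one.

\begin{LBconj}
A Fano manifold $X$ satisfies $\rho\geq\dim X+1$, and only projective spaces attain equality.
\end{LBconj}

\noindent It is known for Grassmannians, Fano complete intersections and some further examples \cite{ESSSW,ChHa,Ke,HKLSo}. Hu, Ke, Li and Su \cite{HKLS} disproved it for $\bP_{\bP^{n-1}}(\cO\oplus\cO(3))$, when the dimension $n$ is sufficiently large and prime to $3$. Their numerical computations locate the first counterexample of this family in dimension $17$.

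This leaves two questions: in which dimensions does the conjecture fail, and what should replace it? We study both for \emph{generalized Bott manifolds}, that is, manifolds obtained from a point by repeatedly projectivizing a direct sum of line bundles. This class contains the examples of \cite{HKLS}, and indeed all toric Fano manifolds of Picard number two \cite{Kle}. Our projective bundles parametrize quotients of rank one.

\begin{thm}\label{mainA}
\begin{enumerate}
\item For every $n\geq6$, the toric Fano $n$-fold $\bP_{\bP^3}(\cO^{\oplus(n-3)}\oplus\cO(2))$ satisfies $\rho<n+0.97$.
\item A Fano generalized Bott manifold of dimension $n\leq5$ other than $\bP^n$ satisfies $\rho>n+1$.
\end{enumerate}
\end{thm}

\noindent The two parts are \textbf{Theorems \ref{thmcounter} and \ref{thmlow}}. In the next statement, the degree of an extremal ray is the anticanonical degree of its primitive generator.

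\begin{thm}\label{mainB}
Let $X$ be a Fano generalized Bott manifold of dimension $n$ and Picard number $k$, with at most one extremal ray of degree one. Then
\[
\rho\geq\frac{n+k}{168\,\lceil\log_2(k+1)\rceil}.
\]
For every $k$, this is sharp up to an absolute constant factor.
\end{thm}

\noindent This combines \textbf{Theorem \ref{thmlower}} and Proposition \ref{propsharp}. The hypothesis on the rays holds if the pseudo-index is at least two, and also if $k\leq2$. Without it, we obtain the bound for $\rho(\bq)$ at some $\bq\in\{\pm1\}^k$.

As in \cite{GHIKLS,HKLS}, we identify the eigenvalues with the critical values of the mirror superpotential, and are led to optimization problems. For Theorem \ref{mainB}, a counting argument modulo $3$ produces a large real critical value, at the cost of changing the signs of the quantum variables. We then return to $\bq=\mathbf 1$ by a Cauchy estimate derived from the flatness of the quantum connection.

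\section{Galkin's lower bound conjecture for $\bP_{\bP^3}(\cO^{\oplus r}\oplus\cO(2))$}

In this section we fix the notation for the whole paper and prove Theorem \ref{mainA}(1).

\subsection{Mirror symmetry for generalized Bott manifolds}
We recall the toric description from \cite{Bat91,Suy}. Let $X$ be a generalized Bott manifold with $k$ stages, whose $j$-th stage has fiber $\bP^{r_j}$, $r_j\geq1$. We call $(r_1,\dots,r_k)$ its \emph{type}. Its dimension is $n=\sum_j r_j$ and its Picard number is $k$. The primitive ray generators $b_i$ of its fan are indexed by a set $I=P_1\sqcup\dots\sqcup P_k$ with $|P_j|=r_j+1$, and a subset of $I$ spans a cone exactly when it contains no $P_j$. The primitive relations are
\begin{equation}\label{prim}
\sum_{i\in P_j}b_i=\sum_{i\in I}a_{ij}b_i,\qquad 1\leq j\leq k.
\end{equation}
Here $a_{ij}\in\bZ_{\geq0}$ vanishes unless $i\in P_l$ with $l>j$, and for all $j,l$ there is an $i\in P_l$ with $a_{ij}=0$. Conversely, all such data occur.

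The relations \eqref{prim} define a basis $\gamma_1,\dots,\gamma_k$ of $H_2(X,\bZ)$. It consists of classes of rational curves and generates the Mori cone. The manifold $X$ is Fano if and only if all the degrees
\[
\iota_j:=c_1(X)\cdot\gamma_j=r_j+1-\sum_{i}a_{ij}
\]
are positive, which we assume from now on. The linear relations among the $b_i$ are precisely $\sum_iD_i(x)b_i=0$ for $x\in\bC^k$, where
\[
D_i(x):=x_l-\sum_{j<l}a_{ij}x_j\quad(i\in P_l).
\]
Note that $\sum_iD_i(x)=\sum_j\iota_jx_j$.

Let $q_j$ be the quantum variable of $\gamma_j$. The operator $c_1(X)\star_\bq$ is polynomial in $\bq\in\bC^k$. For $\bq\in(\bC^\times)^k$, the mirror superpotential is the function $f=\sum_iu_i$ on the $n$-dimensional torus in $(\bC^\times)^I$ defined by
\begin{equation}\label{torus}
\prod_{i\in P_j}u_i=q_j\prod_{i\in I}u_i^{a_{ij}},\qquad1\leq j\leq k.
\end{equation}
A point $u$ of this torus is critical if and only if $\sum_iu_ib_i=0$. Hence toric mirror symmetry \cite{Bat93,Giv} takes the following form; see \cite[Theorem 6.1]{Aur} and \cite[Corollary G]{OsTy}.

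\begin{prop}\label{eigncrit}
For $\bq\in(\bC^\times)^k$, the eigenvalues of $c_1(X)\star_\bq$ are the numbers $\sum_j\iota_jx_j$, where $x\in\bC^k$ is such that the $u_i=D_i(x)$ are nonzero and satisfy \eqref{torus}.
\end{prop}

For $\bq=\mathbf1$, the function $f$ attains a minimum $T(X)$ on the positive real points of the torus. It does so at a critical point, called the \emph{conifold point} \cite{Gal}. In particular $\rho\geq T(X)$.

\subsection{Distribution of critical values of $f$}
Let $X=\bP_{\bP^3}(\cO^{\oplus r}\oplus\cO(2))$ with $r\geq3$. It has type $(3,r)$, and its only nonzero coefficient $a_{ij}$ equals $2$. Thus $(\iota_1,\iota_2)=(2,r+1)$, and $X$ is Fano. By Proposition \ref{eigncrit}, $\rho$ is the value of the following problem.

\begin{prob}\label{NLP1}
Maximize $|\lambda|$, where $\lambda=2x+(r+1)y$, over all $x,y,v\in\bC^\times$ with
\[
v=y-2x,\qquad x^4=v^2,\qquad y^rv=1.
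\]
\end{prob}

For a feasible point put $t=|x|$, so that $|v|=t^2$ and $|y|=t^{-2/r}$.

\begin{prop}\label{inside}
If $t\leq1$, then $|\lambda|<r+3.97$.
\end{prop}
\begin{proof}
Let $t_0$ be the unique positive solution of $t^{-2/r}=t^2+2t$. The inequality $|y|\leq|v|+2|x|$ says that $t\geq t_0$. The function $2t+(r+1)t^{-2/r}$ bounds $|\lambda|$ and decreases on $(0,1]$. Hence
\[
|\lambda|\leq2t_0+(r+1)t_0^{-2/r}=r+g_r(t_0),\qquad g_r(t):=4t+t^2+r(t^{-2/r}-1).
\]
Since $tg_r'(t)=2(t^2+2t-t^{-2/r})$, the point $t_0$ minimizes $g_r$ on $\bR_{>0}$. For fixed $t$, the value $g_r(t)$ is nonincreasing in $r$, by convexity of the exponential. Therefore
\[
g_r(t_0)\leq g_3\big((5/6)^3\big)=\frac{125}{54}+\frac{15625}{46656}+\frac{33}{25}<3.97.\qedhere
\]
\end{proof}

\begin{prop}\label{outside}
If $t\geq1$, then $|\lambda|<r+3.97$.
\end{prop}
\begin{proof}
The cross terms cancel in the identity
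\[
|2x+(r+1)y|^2+(r+1)|y-2x|^2=(r+1)(r+2)|y|^2+4(r+2)|x|^2.
\]
Using $|y|\leq1$ and $r\geq3$, we get
\begin{align*}
|\lambda|^2&\leq(r+1)(r+2)+4(r+2)t^2-(r+1)t^4\\
&\leq(r+1)(r+2)+\frac{4(r+2)^2}{r+1}\leq r^2+7r+15<(r+3.97)^2.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thmcounter}
For $n\geq6$, the Fano $n$-fold $\bP_{\bP^3}(\cO^{\oplus(n-3)}\oplus\cO(2))$ has $\rho<n+0.97$.
\end{thm}
\begin{proof}
Apply Propositions \ref{inside} and \ref{outside} with $r=n-3$.
\end{proof}

\section{Galkin's lower bound conjecture in dimension at most five}

Here we prove Theorem \ref{mainA}(2). The conifold point suffices for all but five manifolds, and for those five we exhibit another large critical value.

\subsection{The value of $f$ at the conifold point}
Suppose that $x\in\bR^k$ has $d_i:=D_i(x)>0$ for all $i$, and put $N=\sum_id_i$. Then all $x_j$ are positive, by induction on $j$. At a positive point of \eqref{torus} we have $\prod_iu_i^{d_i}=\prod_jq_j^{x_j}$. So the weighted AM--GM inequality gives
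\begin{equation}\label{amgm}
\sum_iu_i\geq C(x)\prod_jq_j^{x_j/N},\qquad C(x):=N\prod_id_i^{-d_i/N}.
\end{equation}
If $(d_i)$ is the conifold point, then $C(x)=T(X)$.

Now let $k\geq2$, and let $X\to Y$ be the last stage, with fiber $\bP^r$. For $j<k$ put $m_j=\sum_{i\in P_k}a_{ij}$. The degrees of $Y$ are $\iota_j(Y)=\iota_j+m_j$. Thus $Y$ is Fano and $m_j\leq\iota_j(Y)-1$. Set $\ell=\max_j\iota_j(Y)$ and
\[
\tau_r(C,\beta):=\min_{0<\mu\leq1}\big(\mu+r\mu^{-1/r}+C\mu^\beta\big).
\]
This is nondecreasing in $C$ and nonincreasing in $\beta$, and $\tau_r(C,\beta)-r$ is nonincreasing in $r$.

\begin{lemma}\label{step}
Take $x\in\bR^{k-1}$, $N$ and $C=C(x)$ as above for the manifold $Y$, and put $\beta=\sum_jm_jx_j/N$. Then
\[
T(X)\geq\tau_r(C,\beta),\qquad \beta\leq1-\frac1N\sum_jx_j\leq1-\frac1\ell.
\]
\end{lemma}
\begin{proof}
Let $u$ be the conifold point of $X$, and let $\mu=\min_{i\in P_k}u_i$. Since $\prod_{i\in P_k}u_i=1$, we have $\mu\leq1$ and $\sum_{i\in P_k}u_i\geq\mu+r\mu^{-1/r}$. The other coordinates of $u$ satisfy \eqref{torus} for $Y$, with parameters $q_j=\prod_{i\in P_k}u_i^{a_{ij}}\geq\mu^{m_j}$. By \eqref{amgm}, their sum is at least $C\mu^\beta$. The bounds on $\beta$ follow from $N=\sum_j\iota_j(Y)x_j$.
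\end{proof}

Define $\phi(w)=w(1-\log|w|)$ for real $w$, with $\phi(0)=0$. For $y,w>0$ we have $y\geq\phi(w)+w\log y$. Apply this to $y=\mu,\ \mu^{-1/r},\ C\mu^\beta$ with $w=p,\ p+\beta s,\ s$ respectively. The terms in $\log\mu$ cancel, so that for all $p,s>0$,
\[
\tau_r(C,\beta)\geq\phi(p)+r\phi(p+\beta s)+\phi(s)+s\log C.
\]
Evaluating the right-hand side gives the following bounds.
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
r&(C,\beta)&(p,s)&\tau_r(C,\beta)>\\ \hline
1&(2,\ 1/2)&(0.7,\ 1.6)&3.79\\
2&(2,\ 1/2)&(0.6,\ 1.5)&4.72\\
2&(3.79,\ 1/2)&(0.4,\ 2.4)&5.95\\ \hline
4&(2,\ 1/2)&(0.5,\ 1.4)&6.66\\
3&(3,\ 2/3)&(0.4,\ 1.5)&6.09\\
2&(4,\ 1/2)&(0.4,\ 2.4)&6.08\\
2&(4.7,\ 2/3)&(0.3,\ 2.25)&6.05\\
1&(5,\ 1/2)&(0.5,\ 3.4)&6.02\\
1&(5.9,\ 2/3)&(0.4,\ 3)&6.09\\
1&(5.66,\ 0.65)&(0.4,\ 3.2)&6.01\\
1&(4.86,\ 4/9)&(0.5,\ 3.6)&6.06
\end{array}
\end{equation}

Write $E(e,r,a)=\bP_{\bP^e}(\cO^{\oplus r}\oplus\cO(a))$. Let $Z$ be the fivefold of type $(2,2,1)$ whose linear forms $D_i$ are
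\[
x_1,\ x_1,\ x_1;\qquad x_2,\ x_2,\ x_2-2x_1;\qquad x_3,\ x_3-2x_2.
\]
We call $E(3,1,3)$, $E(3,2,3)$, $E(4,1,3)$, $E(4,1,4)$ and $Z$ \emph{exceptional}.

\begin{prop}\label{propcon}
If $k\geq2$, $n\leq5$ and $X$ is not exceptional, then $T(X)>n+1$.
\end{prop}
\begin{proof}
Let $e=\dim Y$, so that $r\leq5-e$. Since $\tau_r-r$ is nonincreasing in $r$, it suffices to find $x$ in Lemma \ref{step} with $\tau_{5-e}(C,\beta)>6$. In each case we name the pair in the lower part of \eqref{table} that shows this. Unless stated otherwise, $x$ is given by the conifold point of $Y$, so that $C=T(Y)$. By induction on the dimension and $T(\bP^e)=e+1$, we have $T(Y)\geq e+1$ unless $Y=E(3,1,3)$.

\emph{Case I: $e\leq2$.} Use $(2,1/2)$ if $e=1$, and $(3,2/3)$ if $e=2$.

\emph{Case II: $Y=\bP^e$ with $e=3,4$.} Here $\beta=m_1/(e+1)$. If $m_1\leq2$, use $(e+1,1/2)$. Otherwise, recall that at most $r$ of the $a_{i1}$ are nonzero. As $X$ is not exceptional, it has type $(3,2)$ and its nonzero coefficients are $1$ and $2$. Then \eqref{amgm} for $X$ itself, with $x=(1,3)$, gives $T(X)\geq10\cdot108^{-1/10}>6$.

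\emph{Case III: $e=3$ and $Y\neq\bP^3$.} If $\ell\leq2$, use $(4,1/2)$. Otherwise $\ell=3$, and $Y$ either has type $(1,2)$ or is $\bP^2\times\bP^1$, which can also be given that type. So $T(Y)\geq\tau_2(2,1/2)>4.7$, and we use $(4.7,2/3)$.

\emph{Case IV: $e=4$ and $Y$ has at least three stages.} If $\ell\leq2$, use $(5,1/2)$. Otherwise $\ell=3$, and some stage has $r_j=2$ and $\iota_j(Y)=3$. The right-hand side of its primitive relation in $Y$ is zero, so in computing $T(Y)$ we may renumber the stages to make it the last one. Then $Y$ is a $\bP^2$-bundle over a surface $S$ of type $(1,1)$. Lemma \ref{step} gives $T(S)\geq\tau_1(2,1/2)>3.79$, and then $T(Y)\geq\tau_2(3.79,1/2)>5.9$. Use $(5.9,2/3)$.

\emph{Case V: $e=4$ and $Y$ has two stages.} If $Y$ is a product, then $x=(1,1)$ gives $C=6$ and $\beta\leq2/3$, and we use $(5.9,2/3)$. If $Y=E(2,2,2)$, its degrees are $1$ and $3$. Thus $m_1=0$, and $m_2\leq1$ because $X\neq Z$. So $\beta\leq1/3$, and we use $(5,1/2)$. The remaining possibilities for $Y$ are as follows.
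\[
\begin{array}{c|c|c|c|c|c}
\text{type}&\text{nonzero }a_{i1}&x&C>&\beta\leq&\text{pair used}\\ \hline
(1,3)&1&(2,3)&5.66&9/14&(5.66,\ 0.65)\\
(2,2)&1&(2,3)&5.68&8/13&(5.66,\ 0.65)\\
(2,2)&1,1&(1,2)&5.74&4/7&(5.66,\ 0.65)\\
(3,1)&1&(2,3)&5.74&7/12&(5.66,\ 0.65)\\
(3,1)&2&(1,3)&5.29&1/2&(5,\ 1/2)\\
(3,1)&3&(1,4)&4.86&4/9&(4.86,\ 4/9)
\end{array}
\]
This exhausts all cases.
\end{proof}

\subsection{Critical values of $f$ for the exceptional manifolds}

\begin{prop}\label{propexc}
Each exceptional manifold has $\rho>6$.
\end{prop}
\begin{proof}
For $E(e,r,a)$, the eigenvalues of $\hat c_1$ are $\lambda=(e+1-a)x+(r+1)y$, where $y=v+ax$, $x^{e+1}=v^a$ and $y^rv=1$. We get a solution $x=t^a$, $v=t^{e+1}$ from every root of
\[
h(t):=t^{ar+e+1}(t^{e+1-a}+a)^r=1.
\]
In the three cases with $a=e$, the polynomial $h$ is monic of even degree and vanishes at $-a$. So there is a root $t<-a$. For $E(4,1,3)$ we have $h=t^8(t^2+3)$, and there is a root with $-3<t^2<-2.9$. In all four cases $(e+1-a)|x|>9$ and $|v|>1$. Hence $|y|<1$ and $|\lambda|>6$.

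For $Z$, the eigenvalues are $\lambda=x_1+x_2+2x_3$, where
\[
x_1^3=(x_2-2x_1)^2,\qquad x_2^2(x_2-2x_1)=(x_3-2x_2)^2,\qquad x_3(x_3-2x_2)=1.
\]
The first two equations hold for $x_1=t^4$, $x_2=t^6+2t^4$ and $x_3=(2-t^3)x_2$. The third becomes $t^3(t^3-2)(t^6+2t^4)^2=1$, which has a real root $t>2^{1/3}$. There $x_1>2$, $x_2>8$ and $|x_3|=(t^3x_2)^{-1}<1$. So $\lambda>8$.
\end{proof}

\begin{thm}\label{thmlow}
Every Fano generalized Bott manifold $X\not\cong\bP^n$ of dimension $n\leq5$ has $\rho>n+1$.
\end{thm}
\begin{proof}
Combine $\rho\geq T(X)$ with Propositions \ref{propcon} and \ref{propexc}.
\end{proof}

\section{A corrected lower bound for generalized Bott manifolds}

This section proves Theorem \ref{mainB}. Throughout, $X$ is a Fano generalized Bott manifold, and $L:=\lceil\log_2(k+1)\rceil$.

\subsection{Real critical values of $f$}
Consider the following problem.

\begin{prob}\label{NLP2}
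Maximize $\Phi(x):=\sum_{i\in I}\phi(D_i(x))$ over
\[
\Omega:=\{x\in\bR^k\mid \max_{i\in P_l}D_i(x)\geq0\text{ for all }l\}.
\]
\end{prob}

\begin{lemma}\label{realcrit}
The maximum exists, and it is an eigenvalue of $c_1(X)\star_\bq$ for some $\bq\in\{\pm1\}^k$.
\end{lemma}
\begin{proof}
By induction on $l$, the closed cone $\Omega$ lies in $\bR_{\geq0}^k$. On its compact slice $\sum_j\iota_jx_j=1$ we have $\Phi(sx)=s\Phi(x)-s\log s$ for $s>0$. So the maximum is attained, say at $x$.

Choose $\xi\in\bR^k$ with all $D_i(\xi)>0$, by letting its coordinates increase fast enough. Then $x+\varepsilon\xi\in\Omega$ for $\varepsilon>0$, and as $\varepsilon\to0$,
\[
\Phi(x+\varepsilon\xi)-\Phi(x)=\varepsilon\log(1/\varepsilon)\sum_{i:\,D_i(x)=0}D_i(\xi)+O(\varepsilon).
\]
Hence no $u_i=D_i(x)$ vanishes. In particular $x$ is interior to $\Omega$. Since $\phi'(w)=-\log|w|$, the equations $\partial_j\Phi(x)=0$ say that the real point $u$ satisfies \eqref{torus} with $|q_j|=1$, that is, with $q_j=\pm1$. They also give $\sum_iu_i\log|u_i|=0$, so that $\Phi(x)=\sum_iu_i$. Now apply Proposition \ref{eigncrit}.
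\end{proof}

For $d\in\bZ$, let $\chi(d)\in\{0,1,-1\}$ be congruent to $d$ modulo $3$. Put
\[
M:=\max_{v\in\bZ^k}\sum_{i\in I}\chi(D_i(v))\geq0.
\]

\begin{lemma}\label{modthree}
We have $\max_\Omega\Phi\geq0.79\,M$.
\end{lemma}
\begin{proof}
Let $v$ attain $M$. Choose integers $x_l\equiv v_l\pmod3$, successively for $l=1,\dots,k$, such that $\max_{i\in P_l}D_i(x)\in\{0,1,2\}$. Then $x\in\Omega$, and all $D_i(x)\leq2$. Put $c=\frac23\log2$ and $\alpha=e^{1-c}$. For every integer $d\leq2$,
\[
\phi(\alpha d)=\alpha\,(cd-d\log|d|)\geq\alpha c\,\chi(d).
\]
Indeed, equality holds for $|d|\leq2$, and $|d|(\log|d|-c)>c$ for $d\leq-3$. Thus $\Phi(\alpha x)\geq\alpha cM$, and $\alpha c>0.79$.
\end{proof}

The second half of the next proof uses the dyadic decomposition familiar from the Rademacher--Menshov inequality and from triangular truncation of matrices \cite{KwPe}.

\begin{lemma}\label{count}
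We have $n+k\leq\frac{11}2LM$.
\end{lemma}
\begin{proof}
Let $I_2$ be the set of $i\in I$ with $\sum_ja_{ij}\geq2$. Choose $v_j\in\{0,1\}$ independently at random, equal to $1$ with probability $2/3$. Then all $D_i(v)\leq1$, and $\sum_iD_i(v)=\sum_j\iota_jv_j\geq0$. The difference $\chi(d)-d$ vanishes for $|d|\leq1$ and is at least $3$ for $d\leq-2$. So
\[
M\geq3\,\#\{i\mid D_i(v)\leq-2\}.
\]
For $i\in I_2$, the event $D_i(v)\leq-2$ has probability at least $\frac13(\frac23)^2$. Taking expectations gives $|I_2|\leq\frac94M$.

For $i\notin I_2$ we have $D_i=x_l-x_j$ with $0\leq j<l\leq k$, where $x_0:=0$. Let $t(i)\in\{0,\dots,L-1\}$ be the highest position at which the binary expansions of $j$ and $l$ differ. Fix $t$, take independent uniform $\xi_0,\xi_1,\dots\in\{0,1,2\}$, and set
\[
v_j=\xi_{\lfloor j/2^{t+1}\rfloor}-\xi_0+(\text{the $t$-th binary digit of }j).
\]
This is compatible with $v_0=0$. The value $\chi(D_i(v))$ is $0$ if $t(i)<t$, is $1$ if $t(i)=t$, and has mean zero if $t(i)>t$. Taking expectations gives $\#\{i\notin I_2\mid t(i)=t\}\leq M+|I_2|$. Therefore
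\[
n+k=|I|\leq|I_2|+L(M+|I_2|)\leq\tfrac{11}2LM.\qedhere
\]
\end{proof}

Since $0.79\cdot\frac2{11}>\frac17$, the three lemmas give the following, with no assumption on the degrees.

\begin{prop}\label{signed}
For some $\bq\in\{\pm1\}^k$, the operator $c_1(X)\star_\bq$ has a real eigenvalue which is at least $(n+k)/(7L)$.
\end{prop}

\subsection{Variation of the quantum variables}
Let $G$ be the operator equal to $p$ on $H^{2p}(X)$. By the divisor and degree axioms, there are operators $S_d$, indexed by the nonzero effective classes $d$, such that for all $\theta\in H^2(X,\bC)$,
\begin{equation}\label{axioms}
\theta\star_\bq=(\theta\,\cup)+\sum_d(\theta\cdot d)\,\bq^dS_d,\qquad[G,S_d]=(1-c_1(X)\cdot d)S_d.
\end{equation}
The sum is finite. Conjugation by $z^G$ shows that
\begin{equation}\label{homog}
\rho(z^{\iota_1}q_1,\dots,z^{\iota_k}q_k)=|z|\,\rho(\bq),\qquad z\in\bC^\times.
\end{equation}

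The eigenvalues are multivalued functions of $\bq$. Nevertheless they obey a Cauchy estimate whose constant does not depend on their number.

\begin{lemma}\label{cauchy}
Let $s\mapsto\bq(s)\in(\bC^\times)^k$ be holomorphic on $|s|<\eta_0$, with $\rho(\bq(s))\leq\Lambda$ there. For $0<\delta<\eta_0$, the function $\rho(\bq(s))$ is Lipschitz on $|s|\leq\delta$ with constant $2\Lambda/(\eta_0-\delta)$.
\end{lemma}
\begin{proof}
Define $\theta(s)\in H^2(X,\bC)$ by $\theta(s)\cdot\gamma_j=q_j'(s)/q_j(s)$. Put $A(s)=c_1(X)\star_{\bq(s)}$ and $B(s)=\theta(s)\star_{\bq(s)}$. The quantum product is commutative and associative, so with \eqref{axioms} we obtain
\begin{equation}\label{flat}
[A,B]=0,\qquad A'=B-[G,B].
\end{equation}
These identities express the flatness of the quantum connection.

Fix $|s_0|\leq\delta$ and $0<\eta<\eta_0-\delta$. We claim that $B(s_0)$ has spectral radius at most $2\Lambda/\eta$. Let $U(s,t)$ solve $\partial_sU=tBU$ with $U(s_0,t)=\mathrm{id}$. It is holomorphic on $\{|s|<\eta_0\}\times\bC$. Its expansion in iterated integrals shows that the coefficient of $(s-s_0)^Nt^N$ is $B(s_0)^N/N!$. The operator
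\[
W:=t\partial_tU-(tA(s)+G)U+U(tA(s_0)+G)
\]
vanishes at $s=s_0$. By \eqref{flat},
\[
\partial_sW=tBW+t(B-A'-[G,B])U=tBW.
\]
Hence $W=0$, which means that
\begin{equation}\label{tode}
\partial_tU=\mathcal A_s(U)+t^{-1}[G,U],\qquad\mathcal A_s(V):=A(s)V-VA(s_0).
\end{equation}

The spectral radius of $\mathcal A_s$ is at most $2\Lambda$. Given $\varepsilon>0$, each point of the circle $|s-s_0|=\eta$ therefore has a neighborhood on which $\|\mathcal A_s\|\leq2\Lambda+\varepsilon/2$, for a suitable norm on the space of matrices. Apply Gronwall's inequality to \eqref{tode} along rays starting from $|t|=1$, and use the compactness of the circle. We obtain a constant $K$ with
\[
\|U(s,t)\|\leq Ke^{(2\Lambda+\varepsilon)|t|}\qquad(|s-s_0|=\eta,\ t\in\bC).
\]
Cauchy's inequality on $|s-s_0|=\eta$, $|t|=N/(2\Lambda+\varepsilon)$ now gives
\[
\|B(s_0)^N\|\leq K\,\frac{N!\,e^N}{N^N}\Big(\frac{2\Lambda+\varepsilon}{\eta}\Big)^N.
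\]
Taking $N$-th roots and letting $N\to\infty$, then $\varepsilon\to0$, proves the claim.

Outside a discrete set of $s$, each eigenvalue $\lambda$ of $A$ and the projector $\Pi$ onto its generalized eigenspace are locally holomorphic. The projector commutes with $A$ and $B$. From $\Pi'=\Pi'\Pi+\Pi\Pi'$ and $\Pi\Pi'\Pi=0$ we get $\tr(\Pi'A)=0$. Also $\tr(\Pi[G,B])=0$. So \eqref{flat} yields
\[
\lambda'\tr\Pi=(\tr\Pi A)'=\tr(\Pi A')=\tr(\Pi B).
\]
Thus $\lambda'$ is an average of eigenvalues of $B$, and $|\lambda'|\leq2\Lambda/\eta$ on $|s|\leq\delta$ outside a finite set. As $\rho(\bq(s))$ is continuous, it is Lipschitz with this constant. Finally let $\eta\to\eta_0-\delta$.
\end{proof}

Recall Vesentini's theorem \cite{Ves}: the logarithm of the spectral radius of a holomorphic matrix function is subharmonic. We combine it with Lemma \ref{cauchy} by an argument of Bernstein--Walsh type.

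\begin{prop}\label{harnack}
Suppose that $\iota_j=1$ for at most one $j$. Then $\rho\geq R/24$, where $R:=\max\{\rho(\bq)\mid|q_j|\leq1\text{ for all }j\}$.
\end{prop}
\begin{proof}
By the maximum principle in each variable, $R=\rho(\bq^*)$ for some $\bq^*$ with all $|q_j^*|=1$. By \eqref{homog}, we may assume that $q_j^*=1$ for the index with $\iota_j=1$, if there is one. Put $\bq(s)=\mathbf1+s(\bq^*-\mathbf1)$. Then $|q_j(s)|\leq(1+2|s|)^{\iota_j/2}$ for every $j$. So \eqref{homog} gives
\begin{equation}\label{growth}
\rho(\bq(s))\leq R\sqrt{1+2|s|},\qquad s\in\bC.
\end{equation}

Let $\delta=1/144$. The subharmonic function $\log\rho(\bq(s))-\frac12\log|s|$ is bounded above on $|s|\geq\delta$, and hence is bounded there by its maximum on $|s|=\delta$. Evaluating at $s=1$, we find $s_1$ with $|s_1|=\delta$ and $\rho(\bq(s_1))\geq\sqrt\delta R=R/12$.

On $|s|<1/2$ no $q_j(s)$ vanishes, and $\rho(\bq(s))\leq\sqrt2R$ by \eqref{growth}. Lemma \ref{cauchy} gives the Lipschitz constant $2\sqrt2R/(\frac12-\delta)\leq6R$ on $|s|\leq\delta$. Therefore
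\[
\rho=\rho(\bq(0))\geq R/12-6\delta R=R/24.\qedhere
\]
\end{proof}

\begin{thm}\label{thmlower}
If $\iota_j=1$ for at most one $j$, then $\rho\geq(n+k)/(168L)$.
\end{thm}
\begin{proof}
Proposition \ref{signed} gives $R\geq(n+k)/(7L)$. Now apply Proposition \ref{harnack}.
\end{proof}

\subsection{Sharpness of the bound}
It remains to see that the factor $L$ is needed. We use the skew Hilbert matrix $\big(1/(l-j)\big)_{l\neq j}$, the standard extremal example for triangular truncation \cite{KwPe}. By Hilbert's inequality \cite{MoVa}, its operator norm is at most $\pi$.

\begin{lemma}\label{kernel}
For $x,y\in\bC^\times$ let
\[
F(x,y)=(|x|-|y|)\log|x-y|-|x|\log|x|+|y|\log|y|,\qquad F(x,x)=0.
\]
There is an absolute constant $C_0$ such that for every $k\times k$ matrix $Q$, of operator norm $\|Q\|$, and all $x_1,\dots,x_k\in\bC^\times$,
\[
\Big|\sum_{l,j}Q_{lj}F(x_l,x_j)\Big|\leq C_0\|Q\|\sum_l|x_l|.
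\]
\end{lemma}
\begin{proof}
We have $F(x,y)=\sqrt{|xy|}\,g(x/y)$, where
\[
g(e^{a+\mathrm ib})=2\sinh(a/2)\log|e^{a+\mathrm ib}-1|-ae^{a/2},\qquad(a,b)\in\bR\times\bR/2\pi\bZ.
\]
As $a\to-\infty$, the function $g$ and its derivatives in $(a,b)$ decay exponentially. The same holds as $a\to+\infty$, because $g(1/w)=-g(w)$. Moreover $g$ is continuous, and smooth away from $(0,0)$. At a small distance $\varepsilon$ from that point, its first derivatives are $O(\log(1/\varepsilon))$ and its second derivatives are $O(1/\varepsilon)$. So $g$ and its distributional Laplacian lie in $L^{3/2}$.

By the Hausdorff--Young inequality, $(1+|\xi|^2)\hat g(\xi)\in L^3(\bR\times\bZ)$. Since $(1+|\xi|^2)^{-1}\in L^{3/2}(\bR\times\bZ)$, the transform $\hat g$ is integrable. Hence $g=\int\omega\,d\nu(\omega)$ for a complex measure $\nu$ on the unitary characters $\omega$ of $\bC^\times$, of finite total variation $C_0$. For each $\omega$, the vector $z_l=\sqrt{|x_l|}\,\omega(x_l)$ satisfies $|\sum Q_{lj}z_l\bar z_j|\leq\|Q\|\sum_l|x_l|$. Integrating over $\omega$ finishes the proof.
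\end{proof}

\begin{prop}\label{propsharp}
There is an absolute constant $C_1$ such that for every $k\geq1$, some Fano generalized Bott manifold $X$ of Picard number $k$, with all $\iota_j\geq2$, satisfies $\rho\leq C_1\dim X/\log(k+1)$.
\end{prop}
\begin{proof}
Let $Q$ be the skew-symmetric matrix with $Q_{lj}=\lceil k/(l-j)\rceil$ for $1\leq j<l\leq k$. Then $\|Q\|\leq\pi k+k\leq5k$. Put $\sigma_l=\sum_jQ_{lj}$ and $e_l=k+1+\max\{0,-\sigma_l\}$. Define $X$ by letting $P_l$ consist of $e_l$ indices with $D_i=x_l$ and, for each $j<l$, of $Q_{lj}$ indices with $D_i=x_l-x_j$. Then $\iota_l=e_l+\sigma_l\geq k+1$. Since $\sum_l|\sigma_l|\leq k\|Q\|$, we have
\[
\kappa:=\sum_l\iota_l\leq7k^2,\qquad\dim X\geq k^2+k\sum_{h=1}^{k-1}\frac{k-h}h\geq k^2\log(k+1).
\]

Let $x$ be as in Proposition \ref{eigncrit} for $\bq=\mathbf1$. Its coordinates are nonzero and distinct, and taking absolute values in \eqref{torus} gives
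\[
e_l\log|x_l|+\sum_{j\neq l}Q_{lj}\log|x_l-x_j|=0.
\]
Multiply by $|x_l|$ and sum over $l$. With $\Sigma:=\sum_l\iota_l|x_l|$, skew-symmetry and Lemma \ref{kernel} give
\[
\sum_l\iota_l|x_l|\log|x_l|=-\frac12\sum_{l,j}Q_{lj}F(x_l,x_j)\leq\frac52C_0\Sigma.
\]
By Jensen's inequality, the left-hand side is at least $\Sigma\log(\Sigma/\kappa)$. Hence the eigenvalue $\sum_l\iota_lx_l$ has modulus at most $\Sigma\leq7e^{5C_0/2}k^2$. We may take $C_1=7e^{5C_0/2}$.
\end{proof}

\begin{remark}
The assumption on rays of degree one enters only through the square root in \eqref{growth}. With linear growth there, the Lipschitz estimate would be too weak to reach $s=0$. We do not know whether Theorem \ref{thmlower} holds without this assumption.
\end{remark}

\begin{remark}
Theorem \ref{mainA} shows that six is the least dimension of a counterexample among generalized Bott manifolds, and in particular among toric Fano manifolds of Picard number two. We have not decided whether some other Fano manifold of dimension at most five violates the conjecture.
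\end{remark}

\end{document}
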